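\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Lft}{\mathtt{L}}
\newcommand{\Mp}{\mathtt{M}}
\newcommand{\Prt}{\mathtt{P}}
\newcommand{\Rgt}{\mathtt{R}}

\begin{document}

\title{A short proof that mean-payoff parity games \\
  can be solved in pseudo-quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Daviaud, Jurdzi\'nski, and Lazi\'c (2018) gave a pseudo-quasi-polynomial
  algorithm for mean-payoff parity games. We give a short proof of their
  theorem that relies on no earlier result about games. It uses a single
  ordered set of labels, defined by a one-line recursion, and one induction on
  strongly connected components that deals with priorities and costs together.
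  The algorithm increases vertex labels, one at a time, until they satisfy a
  local test.

  The same proof gives a better bound. A game with $n$ vertices, $m$ edges,
  $d$ priorities, and costs of absolute value at most~$C$ is solved in time
  $O\big(mnC \log n \cdot \binom{\lfloor \log_2 n \rfloor + 1 + d/2}{d/2}\big)$.
  This lowers the exponent of~$n$ by one in each of the three original running
  times, with the same work space.
\end{abstract}

\section{Introduction}

Games on graphs model the synthesis of a controller that has to work in every
environment. A parity condition can express that the controller is correct, and
a mean-payoff condition that it is cheap to run. Mean-payoff parity games ask
for both at once. This paper is about how little is needed to solve them in
pseudo-quasi-polynomial time.

\subsection{Mean-payoff parity games}

We keep the conventions of Daviaud, Jurdzi\'nski, and Lazi\'c~\cite{DJL18}.
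The game is played on a directed graph with $n \geq 2$ vertices and $m$ edges.
Each vertex has an outgoing edge and belongs to one of two players, Con and Dis.
A vertex has a \emph{priority} in $\{1, \dots, d\}$, where $d$ is even, and an
edge $(v,u)$ has an integer \emph{cost} $c(v,u)$ with $|c(v,u)| \leq C$, where
$C$ is a positive integer. A token is moved forever along edges, each time by
the owner of the vertex it is on. Con wins the resulting infinite path, with
costs $c_1, c_2, \dots$, if
\begin{itemize}
\item the highest priority seen infinitely often is odd, and
\item the \emph{mean payoff}
  $\limsup_{t \to \infty} (c_1 + \dots + c_t)/t$ is negative.
\end{itemize}
Dis wins all other infinite paths. To \emph{solve} the game is to find the
winner from every vertex. A rational threshold $a/b$ in place of~$0$, with
$b > 0$, is handled by replacing each cost $c$ with $bc - a$. We write $\lg$
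for $\log_2$.

The game below, in which vertices show their priorities and Con owns both of
them, illustrates how the two conditions interact.
\begin{center}
\begin{tikzpicture}[>=latex]
  \node[circle, draw, thick] (a) at (0,0) {$3$};
  \node[circle, draw, thick] (b) at (2.5,0) {$2$};
  \path[->] (a) edge[bend left=20] node[above] {$1$} (b)
            (b) edge[bend left=20] node[below] {$1$} (a)
            (b) edge[loop right] node {$-1$} (b);
\end{tikzpicture}
\end{center}
Repeating either simple cycle loses for Con. He wins, however, by taking the
loop three times between visits to priority~$3$. More generally, a strongly
connected graph that has a negative cycle, and whose highest priority is odd,
has a path won by Con. Our proof is organised around this fact.

\subsection{Related work}

Mean-payoff parity games are due to Chatterjee, Henzinger, and
Jurdzi\'nski~\cite{CHJ05}. Their algorithm and its
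successors~\cite{CD12,BMOU11,CHS17} take time exponential in~$d$. After Calude
et al.~\cite{CJKLS17} had solved parity games in quasi-polynomial time, Daviaud
et al.~\cite{DJL18} removed the exponential dependence. They define strategy
decompositions for both players, prove that these exist and give winning
strategies, translate those of Dis to and from progress measures, and compress
the measures with the tree coding lemma of Jurdzi\'nski and
Lazi\'c~\cite{JL17}.

The shortest later proof that we know is by Anand et al.~\cite{AFGLO21}; see
also Colcombet et al.~\cite[Section~8]{CFGO22}. It imports three theorems: that
Dis has positional winning strategies, that there are quasi-polynomial
separating automata for parity, and that there are pseudo-polynomial ones for
mean payoff. It then composes the two automata using resets and a stored
priority, verifies the composition through two auxiliary graphs, and reduces to
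a safety game. Ohlmann's thesis~\cite{Ohl21} treats these games in the related
framework of monotonic universal graphs; we have not been able to compare with
its text.

A recent preprint of OpenAI~\cite{OAI26} solves mean-payoff parity games in
time $2^{O(\log^2 L)}$, where $L$ is the binary length of the input. It uses a
recursion on dominions that calls a quasi-polynomial algorithm for mean-payoff
games. Polynomial-time algorithms of high degree have also been announced for
mean-payoff games and for parity games separately; see Comin~\cite{Com26} and
the references there. These results do not imply the running times
of~\cite{DJL18}, which are small polynomials when $d$ and $C$ are small.

\subsection{Our contributions}

We prove the main theorem of~\cite{DJL18} from the definitions, with the
following running times. Here $\delta > 0$ is a constant,
$e_\delta = (1 + 1/\delta)^\delta$, and
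$\gamma = \lg(1+\delta) + \lg e_\delta$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
  & Daviaud et al.~\cite{DJL18} & Theorem~\ref{thm:complexity} \\ \hline
  $d = o(\log n)$
    & $O(mn^{2+o(1)}C)$ & $O(mn^{1+o(1)}C)$ \\
  $d \leq 2\lceil \delta \lg n \rceil$
    & $O(mn^{\gamma+2}C \log d \sqrt{\log n})$ & $O(mn^{\gamma+1}C \log n)$ \\
  $d = \omega(\log n)$
    & $O(dmn^{\lg(d/\lg n)+2.45}C)$ & $O(dmn^{\lg(d/\lg n)+1.45}C)$
\end{tabular}
\end{center}
As in~\cite{DJL18}, the algorithm also returns a positional winning strategy for
Dis, and it works in $O(n(\log n \log d + \log C))$ bits.

Both earlier proofs combine a solution for parity with a solution for mean
payoff. We instead fix a winning strategy of Dis and look at the middle strongly
connected component of the graph that remains. If it has no negative cycle,
then shortest paths label it. If it has one, then it avoids the highest odd
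priority, and we recurse with fewer priorities. On each side of it we recurse
with half as many vertices. A label just records these choices. No attractors,
strategy decompositions, tree codings, or automata are needed. The factor~$n$
is saved because the range of the numerical part of a label is halved whenever
the graph is.

The ingredients have known sources. Lemma~\ref{lem:positional} is a known
result~\cite{BMOU11,DJL18}, and we prove it by the edge-splitting argument of
Gimbert and Zielonka~\cite{GZ04} and Kopczy\'nski~\cite{Kop06}. Halving around a
middle part is the recursion behind universal trees~\cite{JL17,Fij18}. Anand et
al.\ also use it, with counters sized to components, for disjunctions of
mean-payoff conditions. Our two cases for a component are a one-player form of
the two cases for an odd priority in the decompositions of~\cite{DJL18}, and
the pumping of a negative cycle appears in~\cite{AFGLO21}. The numbers in our
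labels are energy progress measures~\cite{BCDGR11}. Lifting is due to
Jurdzi\'nski~\cite{Jur00}, and our labels form a universal graph in the sense
of~\cite{CFGO22}. What is new, as far as we know, is the single recursion that
does all of this work, and the resulting bound.

\paragraph*{Organisation of the paper.}
Section~\ref{sec:positional} shows that Dis can play positionally.
Section~\ref{sec:measures} defines the labels and proves that they characterise
the graphs in which Dis wins every infinite path. Section~\ref{sec:lifting}
gives the algorithm and its analysis.

\section{Positional strategies}
\label{sec:positional}

\subsection{Preliminaries}

A \emph{strategy} for a player selects an outgoing edge after every finite path
that ends in a vertex of that player. It is \emph{positional} if the selection
depends only on that vertex. It is \emph{winning from}~$s$ if the player wins
every infinite path from~$s$ that is consistent with it.

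We give each edge the priority of its source. The winner of an infinite path
then depends only on the priorities and costs of its edges, and does not change
when a finite prefix is added or removed. By a \emph{graph} we mean any subgraph
of the game graph, possibly with dead ends. A graph is \emph{safe} if Dis wins
all its infinite paths. Subgraphs of safe graphs are safe.

\subsection{Existence of positional strategies for Dis}

\begin{lemma}
\label{lem:positional}
  From every vertex~$s$, either Con has a winning strategy or Dis has a
  positional winning strategy.
\end{lemma}

\begin{proof}
  We first observe that if an infinite sequence of edges splits into two
  subsequences, each finite or satisfying Con's condition, then it satisfies
  Con's condition. Its highest recurring priority is that of one of the
  subsequences, and so is odd. A mean payoff is negative if and only if, for
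  some $\varepsilon, D > 0$ and all~$t$, the first $t$ edges cost at most
  $D - \varepsilon t$ in total. One pair $\varepsilon, D$ serves both
  subsequences, so the first $t$ edges of the whole sequence cost at most
  $2D - \varepsilon t$.

  We now use induction on the number of edges. If every vertex of Dis has just
  one outgoing edge, then Con chooses the whole path and the claim is clear.
  Otherwise, split the edges leaving some vertex~$v$ of Dis into non-empty sets
  $E_1$ and~$E_2$, and let $G_i$ be the game in which she may use only $E_i$
  at~$v$. A positional winning strategy for Dis in $G_i$ is also one in the
  original game. So we may assume, by induction, that Con has a winning
  strategy~$\tau_i$ from~$s$ in~$G_i$ for $i = 1, 2$. If some $\tau_i$ never
  lets the token reach~$v$, then it wins the original game. Otherwise, for
  $i = 1, 2$, Con also has a winning strategy~$\tau'_i$ from~$v$ in~$G_i$.

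  In the original game, Con follows~$\tau_1$ until the token is at~$v$, and wins
  if it never is. From then on, the visits to~$v$ cut the path into segments.
  Those that Dis begins with an edge of~$E_i$ join up into a path from~$v$
  in~$G_i$. Con plays them according to~$\tau'_i$, ignoring the other segments.
  Each of the two paths is finite or won by Con, so he wins by the observation.
\end{proof}

\section{Mean-payoff parity progress measures}
\label{sec:measures}

\subsection{The definition}

A \emph{label} is a word over the letters $\Lft < \Mp < \Prt < \Rgt$ (left, mean
payoff, parity, right), followed by a number. Labels are ordered
lexicographically. Let $U_{k,h} = \emptyset$ if $k = 0$ or $h = 0$, and for
$k, h \geq 1$ let
\[
  U_{k,h} \;=\; \Lft\, U_{k-1,h} \;\cup\; \Mp\, \{0, \dots, 2^k C - 1\}
  \;\cup\; \Prt\, U_{k,h-1} \;\cup\; \Rgt\, U_{k-1,h},
\]
where a letter in front of a set is prefixed to each of its elements. The set
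$U_{k,h}$ is meant for graphs with fewer than $2^k$ vertices and priorities at
most~$2h$.

Consider an edge of priority~$p$ and cost~$c$ whose source has label
$x \in U_{k,h}$ and whose target has label $y \in U_{k,h}$. Whether it is
\emph{progressive} in $U_{k,h}$ is decided by the first of these rules that
applies.
\begin{enumerate}
\item If $p \geq 2h$, it is progressive exactly when $p = 2h$.
\item If $x$ and $y$ have different first letters, it is progressive exactly
  when $x > y$.
\item If $x = \Mp\, i$ and $y = \Mp\, j$, it is progressive exactly when
  $i + c \geq j$.
\item Otherwise, remove the common first letter of $x$ and~$y$, and decide in
  $U_{k-1,h}$ if it was $\Lft$ or~$\Rgt$, and in $U_{k,h-1}$ if it was~$\Prt$.
\end{enumerate}
A \emph{progress measure} of a graph in $U_{k,h}$ is a labelling of its vertices
by elements of $U_{k,h}$ that makes all its edges progressive.

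\begin{lemma}
\label{lem:monotone}
  A progressive edge stays progressive if the label~$y$ of its target is
  replaced with a label $y' \leq y$.
\end{lemma}

\begin{proof}
  Rule~1 ignores the labels, so let $p < 2h$. The first letters of $x$, $y$,
  $y'$ are then non-increasing. If those of $x$ and $y'$ differ, rule~2 accepts
  the edge. Otherwise all three agree, and the claim follows from rule~3, or
  from rule~4 and induction on $k + h$.
\end{proof}

\subsection{From progress measures to safe graphs}

\begin{lemma}
\label{lem:sound}
  A graph that has a progress measure in $U_{k,h}$ is safe.
\end{lemma}

\begin{proof}
  We use induction on $k + h$. Take an infinite path; its labels show that
  $k, h \geq 1$. By rule~1, no priority on it exceeds~$2h$, so Dis wins if $2h$
  occurs infinitely often. Otherwise, remove a prefix so that $2h$ does not
  occur. By rule~2, the first letter of the label now never increases, so after
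  removing another prefix it is constant. If it is~$\Mp$ and the path starts at
  label $\Mp\, i$, then by rule~3 every prefix costs at least~$-i$, and the mean
  payoff is not negative. If it is another letter, remove it and apply the
  inductive hypothesis to the graph formed by the edges of the path.
\end{proof}

\subsection{From safe graphs to progress measures}

\begin{lemma}
\label{lem:complete}
  Let $k \geq 0$ and $h \geq 1$. A safe graph with fewer than $2^k$ vertices,
  whose edges have priorities at most~$2h$, has a progress measure in $U_{k,h}$.
\end{lemma}

\begin{proof}
  We use induction on $k + h$. The empty graph needs no labels, so we may assume
  that there is a vertex and that $k \geq 1$. Edges of priority~$2h$ are
  progressive under every labelling, so delete them.

  List the vertices of the remaining graph, one strongly connected component
  after another, so that every edge between two components leads to an earlier
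  one. Let $K$ be the component of a middle vertex of the list, and let $A$ and
  $B$ be the subgraphs induced by the vertices before and after~$K$
  (Figure~\ref{fig:split}). Each of $A$ and $B$ has at most half of the
  vertices, so by induction it has a progress measure in $U_{k-1,h}$. Prefix the
  labels of $A$ with~$\Lft$ and those of $B$ with~$\Rgt$. The labels of $K$ will
  begin with $\Mp$ or~$\Prt$. Hence edges inside $A$ or $B$ are progressive by
  rule~4, and edges between the three parts by rule~2. It remains to label~$K$.

  \emph{Suppose that $K$ has no negative cycle.} Let $-\varphi(v)$ be the least
  cost of a finite path from $v$ in~$K$, the empty path included. It is attained
  by a simple path, so $0 \leq \varphi(v) < 2^k C$. Every edge $(v,u)$ of $K$
  satisfies $-\varphi(v) \leq c(v,u) - \varphi(u)$, which is the inequality of
  rule~3. So we give $v$ the label $\Mp\, \varphi(v)$.

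  \emph{Suppose that $K$ has a negative cycle.} Then no edge of $K$ has priority
  $2h - 1$. Indeed, a closed walk in $K$ could take such an edge and go round
  the cycle often enough to have negative cost, and Con would win the path that
  repeats this walk forever. So the edges of $K$ have priorities at most
  $2h - 2$, and $h \geq 2$ because $K$ has an edge. By induction, $K$ has a
  progress measure in $U_{k,h-1}$, and we prefix its labels with~$\Prt$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex]
  \draw[thick] (0,0) rectangle (12,2);
  \draw[thick] (3,0) -- (3,2);
  \draw[thick] (9,0) -- (9,2);
  \node at (1.5,1.6) {$A$};
  \node at (6,1.6) {$K$};
  \node at (10.5,1.6) {$B$};
  \node at (1.5,0.7) {$\Lft\, U_{k-1,h}$};
  \node at (10.5,0.7) {$\Rgt\, U_{k-1,h}$};
  \node at (6,0.95) {\small no negative cycle: $\Mp\, \varphi(v)$};
  \node at (6,0.4) {\small no priority $2h-1$: $\Prt\, U_{k,h-1}$};
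  \draw[->] (10.5,-0.3) -- node[below] {\small edges between the parts} (1.5,-0.3);
\end{tikzpicture}
\caption{Labelling a safe graph after deleting the edges of priority~$2h$.}
\label{fig:split}
\end{figure}

\section{Computing progress measures by lifting}
\label{sec:lifting}

Fix $k = \lfloor \lg n \rfloor + 1$ and $h = d/2$, so that $n < 2^k \leq 2n$.
The algorithm, given in Table~\ref{tab:algorithm}, keeps a labelling~$\mu$ of
the vertices by elements of $U_{k,h} \cup \{\top\}$, where $\top$ is a new
greatest element. An edge with an end labelled~$\top$ is not progressive. A
vertex~$v$ is \emph{violating} if $\mu(v) \neq \top$ and either
\begin{itemize}
\item $v$ belongs to Dis and none of its outgoing edges is progressive, or
\item $v$ belongs to Con and one of its outgoing edges is not progressive.
\end{itemize}

\begin{table}[ht]
\centering
\fbox{\parbox{0.9\textwidth}{
\begin{enumerate}
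\item Give every vertex the least label, which is $\Lft^{k-1}\Mp\,0$.
\item As long as there is a violating vertex~$v$, \emph{lift} it: replace
  $\mu(v)$ with the next element of $U_{k,h} \cup \{\top\}$.
\item Output $W = \{v : \mu(v) \neq \top\}$, and a progressive outgoing edge
  $\sigma(v)$ for each vertex $v \in W$ of Dis.
\end{enumerate}}}
\caption{The lifting algorithm.}
\label{tab:algorithm}
\end{table}

\begin{theorem}[Correctness]
\label{thm:correctness}
  The algorithm terminates. The strategy $\sigma$ is winning for Dis from every
  vertex in~$W$, and Con has a winning strategy from every other vertex.
\end{theorem}

\begin{proof}
  Each vertex is lifted at most $|U_{k,h}|$ times, so the algorithm terminates.
  At the end no vertex is violating. Hence the edges of~$\sigma$, and all edges
  leaving Con's vertices in~$W$, are progressive, and in particular lead
  to~$W$. They form a safe graph by Lemma~\ref{lem:sound}, so $\sigma$ wins from
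  every vertex in~$W$.

  Now let $s$ be a vertex from which Con has no winning strategy. By
  Lemma~\ref{lem:positional}, Dis has a positional winning strategy from~$s$.
  Let $H$ consist of the vertices and edges on the paths from~$s$ consistent
  with it. Then $H$ is safe, so it has a progress measure~$\nu$ in $U_{k,h}$ by
  Lemma~\ref{lem:complete}. We claim that $\mu \leq \nu$ on~$H$ throughout the
  run. This holds at the start. While it holds, consider a vertex $v$ of~$H$
  with $\mu(v) = \nu(v)$. By Lemma~\ref{lem:monotone}, the edges of $H$
  leaving~$v$ are progressive under~$\mu$. There is one such edge if $v$ belongs
  to Dis, and they are all the edges leaving~$v$ if it belongs to Con. So $v$ is
  not violating and cannot be lifted, which proves the claim. Thus
  $\mu(s) \leq \nu(s) < \top$ at the end, and $s \in W$.
\end{proof}

We measure time on a unit-cost RAM, as in~\cite{DJL18}. The input is read-only
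and lists the incoming and outgoing edges of each vertex.

\begin{theorem}[Complexity]
\label{thm:complexity}
  The algorithm can be implemented in $O(n(\log n \log d + \log C))$ bits of
  work space and in time $O\big(mnC \log n \cdot \binom{k+h}{h}\big)$. This
  time is:
  \begin{enumerate}
  \item $O\big(mn^{1+o(1)}C\big)$ if $d = o(\log n)$;
  \item $O\big(mn^{\lg(1+\delta) + \lg e_\delta + 1} C \log n\big)$ if
    $d \leq 2\lceil \delta \lg n \rceil$ for a constant $\delta > 0$;
  \item $O\big(dmn^{\lg(d/\lg n) + 1.45} C\big)$ if $d = \omega(\log n)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \emph{Number of labels.} The definition gives
  $|U_{k,h}| = 2|U_{k-1,h}| + 2^k C + |U_{k,h-1}|$. By induction and Pascal's
  rule,
  \[
    |U_{k,h}| \;=\; 2^k C \left(\binom{k+h}{h} - 1\right)
    \;\leq\; 2nC \binom{k+h}{h}.
  \]

  \emph{Operations on labels.} A label has at most $k$ letters other
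  than~$\Prt$. We store each run of $\Prt$'s as its length, so a label has
  $O(k)$ entries and takes $O(k \log d + \log C)$ bits. To test an edge of
  priority~$p$, count the number $j$ of $\Prt$'s in the longest common prefix of
  its two labels. If $p \geq d - 2j$, the test ends with rule~1, which accepts
  exactly when $p$ is even. Otherwise it ends with rule~2 or~3 at the end of
  that prefix. To find the next label, increase the last symbol that can be
  increased, by as little as possible, and append the least valid ending, which
  is a suffix of $\Lft^{k-1}\Mp\,0$. In a run of $\Prt$'s only the last needs
  examining, since $\Rgt$ is available either throughout the run or nowhere in
  it. So both operations take time $O(k)$.

  \emph{Lifting.} We keep the number of progressive edges leaving each vertex,
  and a linked list of the violating vertices. Together with the labels, these
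  fit in the stated space. Lifting~$v$ affects only the edges into and out
  of~$v$, so we update the data by testing each of them before and after the
  lift. Every edge is therefore tested $O(|U_{k,h}|)$ times, and the total time
  is $O(mk|U_{k,h}|)$, as claimed.

  \emph{The three cases.} For every $\delta > 0$, the binomial theorem gives
  $\binom{k+h}{h}\delta^h \leq (1+\delta)^{k+h}$. If $h \leq \delta \lg n + 1$,
  then, since $k \leq \lg n + 1$,
  \[
    \binom{k+h}{h} \;\leq\; (1+\delta)^k (1 + 1/\delta)^h
    \;\leq\; (1+\delta)(1+1/\delta)\, n^{\lg(1+\delta) + \lg e_\delta}.
  \]
  This gives case~2. It also gives case~1, because the exponent tends to~$0$
  with~$\delta$. In case~3, take $\delta = d/(2\lg n)$, which tends to infinity.
  Then $(1+\delta)(1+1/\delta) = O(d/\log n)$, while
  $\lg(1+\delta) = \lg(d/\lg n) - 1 + o(1)$ and $\lg e_\delta < \lg e < 1.443$.
\end{proof}

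\section{Conclusion}

Theorems~\ref{thm:correctness} and~\ref{thm:complexity} give the main result
of~\cite{DJL18} with the exponent of $n$ lowered by one. That paper draws
further consequences through reductions that need only the winning sets: to
values~\cite{CHS17}, to energy parity games~\cite{CD12}, to parity games with
weights~\cite{SWZ18}, and to the synthesis of strategies for
Con~\cite[Section~5]{DJL18}. We have not reproved these reductions; each can
call our algorithm unchanged. It would be interesting to know whether a winning
strategy for Con can be read directly from a run of the lifting algorithm.

\end{document}
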